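\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\textbf{Ray and Wave Mechanics of Rotons\\ near a Quantized Vortex}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A roton passing a quantized vortex is deflected, and may also change
from one side of the roton minimum to the other. This paper treats the
problem analytically, for Landau's dispersion curve and an ideal line
vortex. For rays, we obtain the low-temperature mutual friction beyond
logarithmic accuracy, with all the logarithmic terms and the constant
in closed form. The transverse coefficient departs from the accepted
value $-\kappa\rho_n$ by a fraction of order $\sqrt T\ln^2T$. For
waves, we reduce the problem exactly to a second-order ordinary
differential equation, which gives the scattering matrix at all
energies. Near threshold this matrix is found explicitly. On the side
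of the vortex where rays never change mode, waves do so with a
probability periodic in the logarithm of the energy. Each partial wave
on that side has two geometric series of bound states.
\end{abstract}

\section{Introduction}

\subsection{Background}

Rotons in superfluid ${}^4$He come in two kinds. An $R^+$ roton has
momentum above the minimum of the dispersion curve, and moves along its
momentum. An $R^-$ roton has momentum below the minimum, and moves
against it. Sanders~\cite{Sanders} has described the resulting ray
mechanics, in which a force can turn one kind into the other. For a
roton near a vortex he noted that the motion reduces to quadrature,
and displayed numerically integrated trajectories. The mode-changing
ones, found earlier by Goodman~\cite{Goodman}, all lie on one side of
the vortex.

These collisions produce the mutual friction of Hall and
Vinen~\cite{HV}. If the roton gas drifts past a stationary vortex with
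velocity $\vec v_n$, the force per unit length is
\[
 \vec F=D\vec v_n+D'\,\hat z\times\vec v_n .
\]
The ray theory of this force goes back to Lifshitz and
Pitaevskii~\cite{LP}. It was developed by Sonin~\cite{Sonin75} and
Hillel~\cite{Hillel}, and studied numerically by Samuels and
Donnelly~\cite{SD}.

\subsection{Current interest}

The closest analytic work is Sonin's. Treating the rays as nearly
straight, he expresses the action in elliptic integrals and obtains
$D'=-\kappa\rho_n$, where $\kappa$ is the circulation and $\rho_n$ the
normal density~\cite{Sonin13}. The same approximation makes the
integral for $D$ diverge at small impact parameter, so it determines
$D$ only with logarithmic accuracy.\footnote{We have not been able to
consult the texts of refs.~\cite{LP,Sonin75,Hillel}. We claim no
novelty for the leading logarithm in $D$.} On the quantum side,
Iguchi~\cite{Iguchi} treated rotons bound to a vortex variationally,
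with a quartic dispersion curve. Cataldo and Jezek~\cite{CJ}, lacking
a calculated roton scattering amplitude, assumed a form for it.

We go beyond this work in two ways. Sections~\ref{sec:rays}
and~\ref{sec:friction} remove the small-angle approximation, and lead
to the friction laws (\ref{D}) and (\ref{Dp}).
Section~\ref{sec:waves} removes the ray approximation from the
scattering problem. It gives the exact scattering matrix (\ref{S}),
the threshold probability of mode change (\ref{prob}), and the shallow
bound levels (\ref{levels}). To our knowledge these results are new.
The error estimates are collected in the Appendix.

\section{The dispersion curve and the vortex}

We put the vortex on the $z$ axis. Let $\vec r$ and $\vec p$ be the
position and momentum perpendicular to it, $P=(p^2+p_z^2)^{1/2}$ the
total momentum, and $L$ the angular momentum about the axis. The
Hamiltonian is that of ref.~\cite{Sanders}:
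\begin{equation}\label{H}
 \mathcal H=\varepsilon(P)+\frac{\kappa L}{2\pi r^2},\qquad
 \varepsilon(P)=\Delta+\frac{(P-p_0)^2}{2\mu},\qquad
 \kappa=\frac h{m_4}.
\end{equation}
The energy $E$, $L$ and $p_z$ are conserved, and by symmetry we may
take $p_z\ge0$. Except where ordinary units are specified, we measure
momenta in units of $p_0$. We write
\[
 E=\Delta+\frac{p_0^2k^2}{2\mu},\qquad
 \lambda=\frac{\pi L}{\mu\kappa},\qquad s^2=1-p_z^2 .
\]
Far from the vortex an $R^\pm$ roton has $P=1\pm k$ and
$p^2=p_\pm^2\equiv s^2\pm2k+k^2$.

\subsection{Statistical thermodynamics}

Let $\theta$ be the direction of $\vec p$. In ordinary units, rotons
of either kind arrive at unit length of the line at the rate
\[
 h^{-3}e^{-E/k_BT}(1+\vec p\cdot\vec v_n/k_BT)\,dE\,dp_z\,dL\,d\theta .
\]
Suppose one leaves with $\vec p$ turned through an angle $\Theta$ and
changed in magnitude to $p'$. In complex notation it has given the
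vortex a momentum $(p-p'e^{i\Theta})e^{i\theta}$. A few rays fall into
the axis. We take these to be re-emitted isotropically, so that
$e^{i\Theta}$ is replaced by zero. We also omit $k>1/2$, where the
parabola has no meaning and the Boltzmann factor is exponentially
small.

The small parameter and the roton normal density are
\[
 \eta=\frac{\sqrt{\mu k_BT}}{p_0},\qquad
 \rho_n=\frac{4\pi p_0^4\sqrt{2\pi\mu k_BT}}{3h^3k_BT}\,
 e^{-\Delta/k_BT},
\]
the latter apart from a relative correction of order $\eta^2$, which
will not matter. Integration over $\theta$ gives
\begin{equation}\label{force}
 \frac{D+iD'}{\kappa\rho_n}=\frac{3\eta}{\pi\sqrt{2\pi}}\langle Z\rangle,
 \qquad
 Z=\frac12\sum_\pm\int\left(p_\pm^2-p_\pm p'e^{i\Theta_\pm}\right)d\lambda .
\end{equation}
Here $\langle\cdots\rangle=\int_0^\infty e^{-y}dy\int_0^\infty dp_z\cdots$,
with $k=\eta\sqrt{2y}$, and the sum runs over the branches with
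$p_\pm^2>0$.

\section{Rays near a vortex}\label{sec:rays}

\subsection{The deflection}

It is easiest to follow the motion in momentum space. If $\psi$ is the
angle from $\vec r$ to $\vec p$, Hamilton's equations give
\[
 \frac{\dot p}{p}=\frac{\kappa\sin2\psi}{2\pi r^2},\qquad
 \dot\theta=\frac{\kappa\cos2\psi}{2\pi r^2}.
\]
Eliminating $r$ between $E$ and $L$, we have
\[
 g\equiv\frac{k^2-(P-1)^2}{P^2-p_z^2}=\frac{\sin^2\psi}{\lambda}.
\]
This is a quadratic equation for $P$. Solving and differentiating it,
\[
 P=\frac{1\pm Y}{1+g},\qquad
 \left|\frac{d\ln p}{dg}\right|=\frac P{2Y},\qquad
 Y^2=k^2-(s^2-k^2)g+p_z^2g^2 .
\]

A ray starts at $g=0$, and $p$ changes monotonically until
$\sin^2\psi=1$. If the ray gets that far, $p$ then retraces its values
and the roton keeps its mode. The two legs contribute equally to the
deflection, so that
\begin{equation}\label{theta}
 \Theta_\pm=\frac1{|\lambda|}\int_0^{\pi/2}
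 \frac{\cos2\psi}{1+g}\left(\frac1Y\pm1\right)d\psi .
\end{equation}

There are two exceptions. An $R^+$ roton with $-1\le\lambda<0$ has
$g\to-1$ and $P\to\infty$, and is captured. (An $R^-$ roton is not,
since $1-Y$ vanishes at $g=-1$.) The other exception arises when $Y$
vanishes before $\sin^2\psi$ reaches 1. This requires that both
branches exist, and that
\begin{equation}\label{window}
 0<\lambda<\lambda_c\equiv\bar s^2/k^2,\qquad
 \bar s^2=\tfrac12(s^2-k^2+p_+p_-).
\end{equation}
The ray then returns to $g=0$ on the other root for $P$, and has
changed mode. The terms $\pm1$ cancel between the two legs, and the
integral in (\ref{theta}) stops at $Y=0$.

\subsection{Slow rotons}

We introduce
\[
 \epsilon=k/\bar s^2,\qquad b=\lambda/\lambda_c,\qquad
 x=\bar s^2\lambda=b/\epsilon^2 .
\]
Thus $b$ is the impact parameter in units of the width of the
mode-changing window. Factoring $Y^2$ puts (\ref{theta}) in the form
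\begin{equation}\label{theta2}
 \Theta_\pm=\frac\epsilon{|b|}\int
 \frac{G\cos2\psi\,d\psi}{\sqrt{1-\sin^2\psi/b}}\pm B,
\end{equation}
\[
 G=\left(1+\frac{\bar s^2\sin^2\psi}x\right)^{-1}
   \left(1-\frac{p_z^2\sin^2\psi}x\right)^{-1/2}.
\]
The integral covers the part of $(0,\pi/2)$ where $\sin^2\psi/b<1$.
The term $B$ is absent in the window (\ref{window}). It is
$O(\lambda^{-2})$ at large $|\lambda|$, because
$\int_0^{\pi/2}\cos2\psi\,d\psi=0$.

Setting $G=1$ and $B=0$ defines a function
$\Theta_0=\epsilon\vartheta(b)$, which is the deflection of Sonin's
theory~\cite{Sonin13}. It decays as $b^{-2}$ and has a logarithmic
singularity at $b=1$. Near $b=0$, the standard expansions of the
elliptic integrals give
$\vartheta=\vartheta_0+O(|b|^{1/2}\ln|b|)$, where
\begin{equation}\label{small}
 \vartheta_0=\frac1{\sqrt{|b|}}\times
 \begin{cases}\pi/2,&0<b<b_*,\\ u,&-b_*<b<0,\end{cases}
 \qquad u=\frac12\ln\frac{b_*}{|b|},\quad b_*=16e^{-4}.
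\end{equation}
We set $\vartheta_0=0$ for $|b|>b_*$. In Appendix~\ref{app:int} we
show that
\begin{equation}\label{ints}
 \int_{-\infty}^\infty\vartheta\,db=\pi,\qquad
 \int_{-\infty}^\infty(\vartheta^2-\vartheta_0^2)\,db
 =\frac43-\frac{\zeta(3)}2 .
\end{equation}
The first of these is the known transverse cross section.

\section{Mutual friction}\label{sec:friction}

\subsection{Rotons of one energy}

For a mode-changing ray the integrand of $Z$ is
$\frac12(p_+-p_-)^2+p_+p_-(1-e^{i\Theta})$. The first term integrates
to $2+O(\epsilon^2)$. Appendix~\ref{app:err} shows that in everything
else $\Theta_\pm$ may be replaced by $\Theta_0$:
\begin{equation}\label{Z0}
 Z=2+\int_{-\infty}^\infty(1-e^{i\Theta_0})\,dx+o(1),\qquad k\to0 .
\end{equation}
The exponential cannot be expanded, since $\Theta_0$ is large at small
$|x|$. We write instead
\[
 1-e^{i\Theta}=-i\Theta+N(\Theta),\qquad
 N(\Theta)=\tfrac12\Theta^2n(\Theta).
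\]
Because $|N'|\le|\Theta|$, the quantity
$\epsilon^{-2}[N(\epsilon\vartheta)-N(\epsilon\vartheta_0)]$ is bounded
by the integrable function
$|\vartheta-\vartheta_0|(|\vartheta|+|\vartheta_0|)$. It tends to
$(\vartheta^2-\vartheta_0^2)/2$. Using (\ref{ints}), and
$|dx|=2|x|\,du$ in the remaining integral, we find
\begin{multline*}
 Z=-\frac{i\pi}\epsilon+\frac83-\frac{\zeta(3)}4
 +\frac{\pi^2}4\int_0^\infty n\!\left(\frac{\pi e^u}{2M}\right)du\\
 +\int_0^\infty n\!\left(\frac{ue^u}M\right)u^2du+o(1),
\end{multline*}
where $M=\sqrt{b_*}/\epsilon$.

The function $n$ goes from 1 at the origin to 0 at infinity, and
$n'=O((1+\Theta^2)^{-1})$. We may therefore use $-dn(\Theta)$ as a
complex weight of total mass one, and we denote the average over it by
a bar. Integration by parts gives
\begin{equation}\label{Z1}
 Z=-\frac{i\pi}\epsilon+\frac83-\frac{\zeta(3)}4
 +\frac{\pi^2}4\,\overline{\ln(2M\Theta/\pi)}
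 +\frac13\,\overline{W(M\Theta)^3}+o(1).
\end{equation}
Here $W$ is Lambert's function, defined by $W(ue^u)=u$. The weight has
the moments
\[
 \overline{\Theta^z}=2z\int_0^\infty N(\Theta)\Theta^{z-3}d\Theta
 =2z\,\Gamma(z-2)\,e^{i\pi z/2}.
\]
The integral converges for $0<z<1$, and the result continues to
$-1<z<1$.

\subsection{The thermal average}

Appendix~\ref{app:err} also shows that we may put $\epsilon=k/s^2$ in
(\ref{Z1}) and average it over $y>0$ and $0<p_z<1$. Since
$\langle s^2/k\rangle=\sqrt{2\pi}/3\eta$, the first term gives
$D'=-\kappa\rho_n$.

The other terms involve
$M\Theta=(b_*/2)^{1/2}\eta^{-1}s^2y^{-1/2}\Theta$. The three averages
factor:
\[
 \left\langle\overline{(s^2y^{-1/2}\Theta)^z}\right\rangle
 =\frac{\Gamma(\frac32)\Gamma(1+z)}{\Gamma(\frac32+z)}\cdot
 \Gamma(1-\tfrac z2)\cdot
 \frac{\Gamma(1+z)e^{i\pi z/2}}{(1-z)(1-\frac z2)} .
\]
The first three derivatives of the logarithm of this expression at
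$z=0$ are
\[
 c_1=2\ln2-\frac{1+\gamma_E}2+\frac{i\pi}2,\quad
 c_2=\frac{21}4-\frac{\pi^2}8,\quad
 c_3=\frac{41\zeta(3)-55}4,
\]
with $\gamma_E$ Euler's constant. We absorb the real part of $c_1$ by
defining $w$ through
\begin{equation}\label{w}
 we^w=\frac{8\sqrt2\,e^{-(5+\gamma_E)/2}}\eta
 \approx\frac{0.696\,p_0}{\sqrt{\mu k_BT}} .
\end{equation}
Then $M\Theta=we^{w+t}$, where $t$ has cumulants $i\pi/2$, $c_2$, $c_3$.
Its first three moments are
\[
 \frac{i\pi}2,\qquad c_2-\frac{\pi^2}4,\qquad
 c_3+\frac{3i\pi c_2}2-\frac{i\pi^3}8 .
\]

The logarithm in (\ref{Z1}) averages to $w+\ln(2w/\pi)+i\pi/2$. For the
last term we use $dW/dt=W/(1+W)$, which gives, as $w\to\infty$,
\[
 \tfrac13W(we^{w+t})^3=\tfrac13w^3+(w^2-w+1)t+(w-\tfrac32)t^2
 +\tfrac13t^3+o(1).
\]
The third $t$-derivative of the left side is bounded for all $w$ and
$t$, and the weight has finite absolute moments, so this expansion can
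be averaged term by term. Collecting the real and imaginary parts in
(\ref{force}), we obtain for $T\to0$
\begin{equation}\label{D}
 \boxed{\;\frac D{\kappa\rho_n}=\frac{3\eta}{\pi\sqrt{2\pi}}
 \left[\frac{w^3}3+\Bigl(\frac{21}4-\frac{\pi^2}8\Bigr)w
 +\frac{\pi^2}4\ln\frac{2w}\pi+c_0+o(1)\right]\;}
\end{equation}
\begin{equation}\label{Dp}
 \boxed{\;\frac{D'}{\kappa\rho_n}=-1+\frac{3\eta}{2\sqrt{2\pi}}
 \left[w^2-w+\frac{25}4+\frac{\pi^2}{24}+o(1)\right]\;}
\end{equation}
with
\[
 c_0=\frac{9\pi^2}{16}+\frac{19\zeta(3)}6-\frac{235}{24}\approx-0.43 .
\]

Logarithmic accuracy amounts to replacing the bracket in (\ref{D}) by
$\frac13\ln^3(1/\eta)$. Since $w=\ln(1/\eta)-\ln\ln(1/\eta)+O(1)$, no
choice of a constant inside that logarithm gives even the next term
correctly. The correction in (\ref{Dp}) comes from the difference
between $\sin\Theta$ and $\Theta$.

Changing the fate of the rays in a fixed interval of $L$ changes $Z$
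by a bounded amount. A core which affects only such an interval
therefore alters only the constants in the two brackets.

\section{Waves near a vortex}\label{sec:waves}

\subsection{The scattering matrix}

We now quantize (\ref{H}), with $L=\hbar\ell$. The wave $\ell=0$ is
free, so we take $\ell\ne0$. The coupling constant is
$\alpha=2\mu/m_4$, about $1/3$ in helium at low pressure; we assume
$1/4<\alpha<1$. In ordinary units $\hbar^2\ell^2/r^2\le p^2$, so the
interaction is bounded in magnitude by $(\alpha/|\ell|)\,p^2/2\mu$.
The quadratic form of $\mathcal H$ thus defines a self-adjoint
operator, and no core cutoff is needed.

In coordinate space the wave equation is nonlocal. In momentum space,
still in ordinary units and with measure $p\,dp$, the interaction has
the kernel
\[
 V(p,p')=\frac\ell{m_4}\int_0^\infty
 J_\ell(pr/\hbar)J_\ell(p'r/\hbar)\frac{dr}r
 =\frac\ell{m_4}\,\frac{e^{-|\ell||\tau-\tau'|}}{2|\ell|},
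\]
where $\tau=\ln p$. Such kernels are familiar for the inverse-square
potential~\cite{HS}. This one is $\ell/m_4$ times the Green function
of $\ell^2-\partial_\tau^2$. We apply that operator to the
Lippmann--Schwinger equation
$\mathcal T=V+V(E-\varepsilon+i0)^{-1}\mathcal T$. The result is that
$\mathcal T$ is $\ell/m_4$ times the Green function of
\begin{equation}\label{ode}
 -\frac{d^2\phi}{d\tau^2}
 +\left[\ell^2+\frac{\ell\,p^2}{m_4(\varepsilon-E-i0)}\right]\phi=0 .
\end{equation}

Let $\phi_0$ be the solution which vanishes as $p^{|\ell|}$ at the
origin. Let $\phi_\infty$ be the one which vanishes as $p^{-\ell'}$ at
infinity, where $\ell'=(\ell^2+\alpha\ell)^{1/2}$. (The growing
solution gives infinite kinetic energy.) Both are continuous at the
poles $p_\pm$, and $i0$ says how to pass them. The Green function is
$\phi_0(p_<)\phi_\infty(p_>)/\mathcal W$, with
$\mathcal W=\phi_\infty\partial_\tau\phi_0-\phi_0\partial_\tau\phi_\infty$.
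Normalizing the free states in energy, we have
\begin{equation}\label{S}
 \boxed{\;S_{ij}=\delta_{ij}-\frac{2\pi i\ell}{m_4}
 \sqrt{\frac{p_ip_j}{|v_iv_j|}}\;
 \frac{\phi_0(p_<)\,\phi_\infty(p_>)}{\mathcal W}\;}
\end{equation}
Here $i,j=\pm$, $v=\partial\varepsilon/\partial p$, and $p_<$, $p_>$
are the smaller and larger of $p_i$, $p_j$. The reduction to
(\ref{ode}) made no use of the shape of $\varepsilon$. For a curve
with more branches, $S$ has one row for each.

The denominator does not vanish in the two-channel continuum. If it
did, (\ref{ode}) would have a solution decaying at both ends. Multiply
by $\phi^*$ and integrate; the imaginary part requires
$\phi(p_+)=\phi(p_-)=0$. But the bracket in (\ref{ode}) is positive on
$(p_-,p_+)$ if $\ell<0$, and on $(0,p_-)$ if $\ell>0$. No nonzero
solution can vanish at both ends of such an interval.

\subsection{Mode change near threshold}

We return to units of $p_0$, fix $\ell$ and $p_z<1$, and let $k\to0$.
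Put
\[
 \xi=\ln(p/s),\qquad \epsilon=k/s^2,\qquad
 \gamma=\alpha\ell/s^2,\qquad \nu=\sqrt{\gamma+1/4}.
\]
At $k=0$ the solutions of (\ref{ode}) behave as $|\xi|^{1/2\pm\nu}$
near $\xi=0$. For every $\ell<0$ the exponent is imaginary,
$\nu=i\sigma$. The real solutions $\phi_\infty$ and $\phi_0$ then
define two phases, $\delta_+$ and $\delta_-$ respectively:
\begin{equation}\label{outer}
 \phi\propto e^{i\delta_\pm}|\xi|^{1/2-i\sigma}+\text{c.c.},
 \qquad\xi\to\pm0 .
\end{equation}

Near the two poles we use $X=\xi/\epsilon$, and (\ref{ode}) tends to
$(X^2-1)\phi''=\gamma\phi$. This is solved by $f_{\pm\nu}$, where
\[
 f_\nu(X)=(1-X^2)\,Q'_{\nu-1/2}(X)\sim
 \frac{\sqrt\pi\,\Gamma(\frac32+\nu)}{2^{\nu+1/2}\,\Gamma(1+\nu)}X^{1/2-\nu},
 \qquad X\to\infty,
\]
and $Q$ is the Legendre function. The path passes below $X=1$ and
above $X=-1$. Accordingly $\phi_\infty$ is built from $f_{\pm\nu}(X)$
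and $\phi_0$ from $f_{\pm\nu}(-X)$, with $f$ always continued through
the lower half plane. The standard properties of $Q$~\cite{DLMF} give
\begin{gather*}
 f_\nu(1)=1,\qquad f_\nu(-1)=-ie^{i\pi\nu},\\
 f_\nu(0)=\frac{\sqrt\pi}{r_\nu}e^{i\pi(2\nu-1)/4},\qquad
 f_\nu'(0)=-\frac{i\gamma}2r_\nu^2f_\nu(0),\qquad
 r_\nu=\frac{\Gamma(\frac14+\frac\nu2)}{\Gamma(\frac34+\frac\nu2)} .
\end{gather*}
Evaluated at $X=0$, the Wronskian of $f_\nu(-X)$ with $f_\nu(X)$ is
$\pi\gamma e^{i\pi\nu}$. That with $f_{-\nu}(X)$ is
$\pi\gamma/\cos\pi\nu$, because
$r_\nu/r_{-\nu}+r_{-\nu}/r_\nu=2/\cos\pi\nu$. The factor multiplying
the Green function in (\ref{S}) becomes $i\pi\gamma/\epsilon$.
Appendix~\ref{app:match} justifies joining these solutions to the ones
at $k=0$.

For $\ell>0$ only $f_\nu$ survives the joining, and (\ref{S}) gives
\begin{equation}\label{rep}
 S_{+-}\to-ie^{-i\pi\nu},\qquad S_{\pm\pm}\to0 .
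\end{equation}
On the repulsive side the mode change is complete, as it is for rays.

For $\ell<0$, comparison with (\ref{outer}) gives the combinations
$e^{i\chi_\pm}f_\nu+e^{-i\chi_\pm}f_{-\nu}$, with
\[
 \chi_\pm=\delta_\pm+\sigma\ln\frac2\epsilon
 +\arg\frac{\Gamma(1+i\sigma)}{\Gamma(\frac32+i\sigma)} .
\]
Write $\delta=\delta_+-\delta_-$ and
$\Sigma=\chi_++\chi_-\equiv\Sigma_0+2\sigma\ln(2/\epsilon)$. Up to
terms which vanish with $k$, we have
$\epsilon\mathcal W=2\pi\gamma\mathcal N$, where
\begin{equation}\label{N}
 \mathcal N=\cos(\Sigma+\pi\nu)+\cos\delta/\cos\pi\nu,
\end{equation}
and
\begin{equation}\label{att}
 S_{+-}=-i\,\frac{\cos\Sigma+\cos\delta}{\mathcal N},\qquad
 S_{\pm\pm}=\frac{\tan\pi\nu\,\sin(\pi\nu\mp\delta)}{\mathcal N}.
\end{equation}
The probability of mode change is therefore
\begin{equation}\label{prob}
 \boxed{\;|S_{+-}|^2=\frac{(\cos\Sigma+\cos\delta)^2}
 {(\cos\Sigma+\cos\delta)^2
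 +\tanh^2\!\pi\sigma\,(\cosh^2\!\pi\sigma-\cos^2\!\delta)}+o(1)\;}
\end{equation}
Rays with $L<0$ never change mode. For waves the probability has no
limit at threshold. It repeats each time $E-\Delta$ is divided by
$e^{2\pi/\sigma}$. At large $|\ell|$ it is $O(e^{-2\pi\sigma})$, and
the ray result is recovered.

\subsection{Bound rotons}

Below threshold $k$ is positive imaginary, and the bound states are
the zeros of $\mathcal W$. Now $\ln\epsilon$ gains $i\pi/2$, which
cancels the $\pi\nu$ in the first term of (\ref{N}). The condition
$\mathcal N=0$ becomes
\[
 \cos\bigl[\Sigma_0+2\sigma\ln(2/|\epsilon|)\bigr]
 =-\frac{\cos\delta}{\cosh\pi\sigma}\equiv\cos\omega .
\]
This has two simple roots in each period. For every $\ell<0$ and
$p_z<1$, the levels close to threshold thus form two geometric series:
\begin{equation}\label{levels}
 \boxed{\;\Delta-E_j^\pm=\frac{2p_0^2s^4}\mu
 \exp\left(\frac{\Sigma_0\pm\omega-2\pi j}\sigma\right)[1+o(1)],
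 \qquad j\to\infty\;}
\end{equation}

Geometric spectra are the mark of a strong inverse-square
attraction~\cite{Case,Efimov}. An ordinary particle of mass $\mu$
would have no bound states here at all, since
$\ell^2+\alpha\ell>0$ and the centrifugal barrier wins. For a roton
the term $\ell^2$ drops out of the exponent $\nu$, and only
$\alpha|\ell|/s^2>1/4$ is required.

\subsection{Normal incidence}

When $p_z=0$ the two phases can be evaluated as well. At $k=0$,
equation (\ref{ode}) has just three regular singular points, $p=0$, 1
and $\infty$. In terms of the hypergeometric function,
\[
 \phi_0=p^{|\ell|}(1-p)^{1/2+\nu}
 F\bigl(\tfrac12+\nu+|\ell|+\ell',\,\tfrac12+\nu+|\ell|-\ell';\,
 1+2|\ell|;\,p\bigr).
\]
The solution $\phi_\infty$ follows from $p\to1/p$ and
$|\ell|\leftrightarrow\ell'$. Gauss's connection formula at $p=1$
gives
\begin{equation}\label{phases}
 \delta_\pm=\arg\frac{\Gamma(2i\sigma)}
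 {\Gamma(\frac12+i\sigma+|\ell|+\ell')\,
  \Gamma\bigl(\frac12+i\sigma\mp(|\ell|-\ell')\bigr)} .
\end{equation}
In particular $\tan\delta=\tan\pi(|\ell|-\ell')\,\tanh\pi\sigma$.
Equations (\ref{prob}) and (\ref{levels}) now contain no undetermined
quantity. For $\alpha=1/3$ and $\ell=-1$, the classically forbidden
mode change reaches a probability of $0.85$.

We can check these formulas against section~\ref{sec:rays}. For large
negative $\ell$, (\ref{att}) and Stirling's formula give
$S_{\pm\pm}\simeq-e^{i(\Sigma\pm\delta)}$, with $\delta$ tending to a
constant and
\[
 \Sigma\simeq2\sigma\left(\ln\frac{4\sigma}{k|\ell|}-1\right)-\pi,
 \qquad\sigma\simeq\sqrt{\alpha|\ell|}.
\]
The deflection $-\partial\Sigma/\partial\ell$ is then just
$\epsilon\vartheta_0$ of (\ref{small}), including the value of $b_*$.
The phase in (\ref{rep}) likewise reproduces (\ref{small}) for $b>0$.

\section{The experiments}

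Measurements of $D$ are usually reported as a collision diameter
$\sigma_\parallel$, defined by
$D=\rho_n\sigma_\parallel\sqrt{2k_BT/\pi\mu}$. According to (\ref{D}),
$\sigma_\parallel$ is the bracket multiplied by
$3\mu\kappa/2\pi p_0\approx0.26$\,\AA. We use the parameters of
ref.~\cite{Sanders}, $\mu=m_4/6$ and $p_0/\hbar=1.92$\,\AA$^{-1}$.

At 1\,K we have $\eta=0.061$ and $w=1.83$. The four terms of the
bracket are $2.0$, $7.3$, $0.4$ and $-0.4$, so the term which leads as
$T\to0$ is not the largest. Their sum gives
$\sigma_\parallel\approx2.4$\,\AA, and (\ref{Dp}) gives
$D'\approx-0.7\kappa\rho_n$. These figures are only indicative, since
we have not bounded the remainders at so small a value of $w$. The
measured diameter is about 8.4\,\AA~\cite{CJ}. The shortfall is
consistent with the inclusion of a separate core term by Samuels and
Donnelly~\cite{SD}.

Our results belong to the Hamiltonian (\ref{H}). In real helium the
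lowest partial waves will also feel the core, the motion of the line,
and the phonon branch. Also, (\ref{D}) and (\ref{Dp}) are laws for
rays: we have not carried out the thermal sum over the partial waves
of (\ref{S}).

\appendix
\section{Appendix}

\subsection{Two integrals}\label{app:int}

Define $\hat\vartheta_\pm(z)=\int_0^\infty b^{z-1/2}\vartheta(\pm b)\,db$.
For $0<\mathrm{Re}\,z<1/2$, rescaling $b$ by $\sin^2\psi$ separates the
double integral into beta functions, with the result
\[
 \hat\vartheta_-=\frac{\Gamma(z)^2\,\Gamma(\frac32-z)}{2\Gamma(\frac32+z)},
 \qquad\hat\vartheta_+=\hat\vartheta_-\sin\pi z .
\]
These continue to $\mathrm{Re}\,z<3/2$, since $\vartheta=O(b^{-2})$.
Each equals $\pi/2$ at $z=1/2$, which is the first of (\ref{ints}).

The transforms of $\vartheta_0$ are $\hat\vartheta_{0-}=b_*^z/2z^2$ and
$\hat\vartheta_{0+}=\pi b_*^z/2z$. The ratios
$A_\pm=\hat\vartheta_\pm/\hat\vartheta_{0\pm}$ satisfy
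\begin{gather*}
 A_-(z)A_-(-z)=(\pi z/\sin\pi z)^2,\qquad A_+(z)A_+(-z)=1,\\
 A_\pm(z)-A_\pm(-z)=\bigl(8\zeta(3)-\tfrac{32}3\bigr)z^3+O(z^5).
\end{gather*}
We apply Parseval's formula to
$(\vartheta+\vartheta_0)(\vartheta-\vartheta_0)$. Each half line
contributes
\[
 \int_{\mathrm{Re}\,z=1/4}\frac{dz}{2\pi i}\,
 \hat\vartheta_0(z)\hat\vartheta_0(-z)
 \Bigl\{[A(z)A(-z)-1]+[A(-z)-A(z)]\Bigr\}.
\]
The second bracket gives an odd integrand, whose integral is half its
residue at the origin. This is $0$ for $b>0$, and $\frac43-\zeta(3)$
for $b<0$. The first bracket vanishes for $b>0$. For $b<0$ we close
the contour to the right, and the double poles at $z=1,2,\ldots$ give
$\zeta(3)/2$. The sum is the second of (\ref{ints}).

\subsection{Errors in the ray calculation}\label{app:err}

Let $c$ be a small fixed number, and let $C$ denote constants
independent of $k$ and $p_z$. Consider first $k\le cs^2$, where
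$\bar s^2=s^2[1+O(\epsilon^2)]$.

In (\ref{theta2}) we have $|G-1|\le C\sin^2\psi/|x|$ when $x>0$ or
$x<-2$. For $x>0$ this is at most $C\epsilon^2\min(1,1/b)$. With
$K(m)$ the complete elliptic integral of parameter $m$, it follows
that
\[
 |\Theta_\pm-\Theta_0|\le C\times
 \begin{cases}
 \epsilon^3b^{-1/2}K(b),&0<b<1,\\
 \epsilon^3b^{-2}K(1/b),&b>1,\\
 |x|^{-3/2},&x<-2.
 \end{cases}
\]
Hence $\int(e^{i\Theta_\pm}-e^{i\Theta_0})\,dx$ receives
$O(\epsilon)$ from $x>0$, and $O(x_0^{-1/2})$ from $x<-x_0$, for any
$x_0\ge2$. The remaining interval gives at most $2x_0$, so the whole
integral is uniformly bounded.

It also tends to zero for fixed $p_z$. At fixed $x<0$, the only
divergence of (\ref{theta}) as $k\to0$ comes from $\psi=0$. It has the
form
\[
 \Theta_\pm=|x|^{-1/2}\ln(1/k)+\Phi_\pm(x)+o(1),
\]
with $\Phi_\pm$ independent of $k$, and $\Theta_0$ has the same form.
We use dominated convergence and then the Riemann--Lebesgue lemma in
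the variable $|x|^{-1/2}$. The integral of each exponential over
$(-x_0,0)$ tends to zero; for captured rays it is zero by definition.
Finally we let $x_0\to\infty$.

When $Z$ is written as an integral over $x$, the factor
$1-e^{i\Theta_\pm}$ has the weight $p_\pm p'/\bar s^2$. This is
$1+O(\epsilon^2)$ in the window and $1\pm2\epsilon+O(\epsilon^2)$
outside. Once $\Theta_0$ replaces $\Theta_\pm$, the terms
$\pm2\epsilon$ cancel. The rest of the error is $O(\epsilon)$, since
$\int|\Theta_0|\,dx=O(1/\epsilon)$.

This proves (\ref{Z0}). The remainders in (\ref{Z0}) and (\ref{Z1})
are bounded and tend to zero for each $y$ and $p_z<1$, so their
thermal averages tend to zero. Replacing $\epsilon$ by $k/s^2$ in
(\ref{Z1}) costs a further $O(\epsilon)$.

There remain the nearly axial rotons, with $k>cs^2$. They occupy a
range of $p_z$ of length $O(k)$, and have $|s^2|\le Ck$ and
$p_\pm^2\le Ck$. When $k|\lambda|$ exceeds a large constant, $Y$ is
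comparable with $k$, and the $g$-derivative of $(Y^{-1}\pm1)/(1+g)$ is
$O(k^{-2})$. Equation (\ref{theta}) then gives
$|\Theta_\pm|\le C(k\lambda)^{-2}$. Thus
$\int|1-e^{i\Theta_\pm}|\,d\lambda\le C/k$, the window has width at
most $C/k$, and $|Z|\le C$. These rotons contribute $O(\eta)$ to
$\langle Z\rangle$. Extending the explicit terms of (\ref{Z1}) up to
$p_z=1$ adds only $O(\eta\ln\eta)$.

\subsection{Joining the wave solutions}\label{app:match}

Fix a small $\xi_0$ and a large $X_0$. For $|\xi|\ge\xi_0$ the
coefficient in (\ref{ode}) differs from its value at $k=0$ by a
function whose absolute integral is $O(k^2)$. The decaying solutions
and their derivatives therefore converge to those at $k=0$.

For $X_0|\epsilon|\le|\xi|\le\xi_0$, put $\phi=|\xi|^{1/2}U$. Then
\[
 \frac{d^2U}{d(\ln|\xi|)^2}
 =\left[\nu^2+O\bigl(|\xi|+|\epsilon/\xi|^2\bigr)\right]U .
\]
The error term has integral $O(\xi_0+X_0^{-2})$ with respect to
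$\ln|\xi|$, however long the interval. For imaginary $\nu$, variation
of constants shows that the coefficients of $|\xi|^{\pm\nu}$ change by
only this relative amount.

For $\ell>0$, $\phi$ is positive and convex, and increases toward the
poles. The logarithmic derivative $d\ln U/d\ln|\xi|$ thus stays below
$-1/2$, away from the fixed point $+\nu$ of its Riccati equation. As
$|\xi|$ decreases it is drawn to the other fixed point, $-\nu$. This
selects $f_\nu$.

For $|X|\le X_0$ the coefficient converges to $\gamma/(X^2-1)$,
uniformly along a path indented around the poles. The Frobenius series
at the two simple poles also converge, and so do the values
$\phi(p_\pm)$.

We let $k\to0$, and then $\xi_0\to0$ and $X_0\to\infty$. This gives
the numerator and denominator of (\ref{S}) with errors $o(1)$. For
real $k$ and $\ell<0$ we have
$|\mathcal N|\ge\tanh\pi\sigma\sinh\pi\sigma$, so the quotient also
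has error $o(1)$.

The estimates for $\ell<0$ hold uniformly in a sector about the
positive imaginary $k$ axis, where $\mathcal W$ is analytic. By
Rouch\'e's theorem in the variable $\ln k$, each sufficiently small
zero of $\mathcal N$ corresponds to exactly one zero of $\mathcal W$,
and there are no others near threshold. This proves (\ref{levels}).

\end{document}
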